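\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Lay}{\mathbb L}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\aA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\rs}{\rightsquigarrow}
\DeclareMathOperator{\diver}{div}
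\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\lspan}{span}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem*{mtc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Controllability of 3D primitive equations driven by a one-dimensional heat source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 3D primitive equations on the torus with a source $\alpha(t)\vp$ in the temperature equation. The profile $\vp$ is fixed, and the only control is the real function $\alpha$. We prove that, for a suitable trigonometric polynomial $\vp$, the velocity and the temperature are approximately controllable in any time and in every Sobolev norm. The same is true for a generic smooth profile. These profiles do not depend on the physical parameters. The previously known result required ten controls and approximated the velocity in $L^2$.

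We also determine which sets of wave vectors give controllability when the corresponding temperature modes are controlled independently: they are the sets that generate $\Z^3$ together with their vertical reflections.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The \emph{3D primitive equations} (PEs) describe large-scale flows of the ocean and the atmosphere in the hydrostatic regime; see Lions, Temam, and Wang~\cite{LTW92}. We study them in the form
\begin{gather}
\p_t v+L_1v+\lag v,\nabla\rag v+w\,\p_zv+fv^\bot+\nabla \mathsf p=h_1,\label{0.1}\\
\p_z\mathsf p+\theta=0,\qquad \diver v+\p_zw=0,\label{0.2}\\
\p_t\theta+L_2\theta+\lag v,\nabla\rag\theta+w\,\p_z\theta=h_2+\eta.\label{0.3}
\end{gather}
Here $(x,z)=(x_1,x_2,z)\in\T^3=\R^3/2\pi\Z^3$, and $\nabla$, $\diver$, $\Delta$ act in the horizontal variable $x$. The unknowns are the horizontal velocity $v$, the vertical velocity $w$, the pressure $\mathsf p$, and the temperature $\theta$. We have $v^\bot=(-v_2,v_1)$, $f\in\R$, and $L_i=-\nu_i\Delta-\mu_i\p_{zz}$ with $\nu_i,\mu_i>0$. The functions $v,\mathsf p,h_1$ are even in $z$, and $w,\theta,h_2,\eta$ are odd. The state of the system is $u=(v,\theta)$. The phase spaces $H^k$, $H=H^0$, $V=H^1$ and the space $\VV=\VV_1\times\VV_2$ of smooth states are recalled in Section~\ref{S:1}. The source $h=(h_1,h_2)\in\VV$ is given. Strong solutions are global by the work of Cao and Titi~\cite{CT07}; the periodic case is treated by Petcu~\cite{Pet06}.

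The control $\eta$ takes values in a finite-dimensional space $\HH\subset\VV_2$. We say that the system is \emph{approximately controllable in $H^k$} by $\HH$-valued controls if, for any $T>0$, $\e>0$, $u_0\in V$, and $u_1\in H^k$, there is $\eta\in L^\infty([0,T],\HH)$ such that the solution issued from $u_0$ satisfies
$$
\|u(T)-u_1\|_k<\e.
$$
Boulvard, Gao, and Nersesyan~\cite[Theorem~A]{BGN23} proved this for $k=0$ and a space $\HH$ spanned by ten Fourier modes. To obtain controllability in $H^1$, they added six controls to the velocity equation. They left open whether the temperature alone is enough for the $H^1$-norm, and which sets of modes can be used. Our first result reduces the number of controls to its smallest possible value and covers all $k$.

\begin{mta}
There is a real trigonometric polynomial $\vp\in\VV_2$ with the following property. For any $\nu_i,\mu_i>0$, $f\in\R$, $h\in\VV$, and $k\ge0$, system \eqref{0.1}--\eqref{0.3} is approximately controllable in $H^k$ by controls
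$$
\eta(t,x,z)=\alpha(t)\,\vp(x,z),
$$
where $\alpha:[0,T]\to\R$ is piecewise constant.
\end{mta}

The property persists under small changes of the coefficients of $\vp$; see Remark~\ref{R:open}. Among smooth profiles it is typical.

\begin{mtb}
The profiles $\vp\in\VV_2$ that have the property stated in Theorem~A form a residual subset of $\VV_2$ for the $C^\infty$ topology.
\end{mtb}

The study of fluids controlled by finitely many modes goes back to Agrachev and Sarychev~\cite{AS05,AS06} in two dimensions and to Shirikyan~\cite{Shi06} in three. For the 2D Boussinesq system, forcing through the temperature was considered by F\"oldes, Glatt-Holtz, Richards, and Thomann~\cite{FGRT15} and by Glatt-Holtz, Herzog, and Mattingly~\cite{GHM18}. Localized temperature controls were treated by Nersesyan and Rissel~\cite{NR24} and by Rissel~\cite{Ris25}. De Nitti, Rissel, and Xu~\cite{DRX26} control the MHD system by two scalar functions of time, one of which changes the profile of the force. In their work on mixing, Lin, Liu, and Lu~\cite{LLL26} consider PEs without temperature, forced in the velocity. They show that four profiles give saturation, and that four is minimal among the Fourier forcings which contain both phases of each horizontal frequency. We do not know of an earlier controllability result for the PEs with one fixed profile.

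As in \cite{GHM18,BGN23}, we apply large controls during short times. In \cite{BGN23}, new directions are produced by a bilinear operation $\bb$ on temperature profiles. This operation is antisymmetric, so it produces nothing from a single profile. We obtain a second direction from a cubic operation $\cc$. Since $\cc$ is odd, the new direction is available with both signs; this use of odd terms is due to Jurdjevic and Kupka~\cite{JK85}. All our short-time limits are proved in $L^2$, and the stronger norms are recovered at the end by parabolic smoothing.

The main difficulty is to show that $\bb$ and $\cc$ generate enough directions from one function. For Theorem~A, we prove by a Newton-type iteration that it suffices to approximate \emph{finitely many} modes with a fixed accuracy in an analytic norm. We then take $\vp$ close to a function $\psi_*(z)$, in the direction of a sum of eigenvectors of $\bb(\cdot,\psi_*)$. These eigenvectors can be separated from each other, as in the classical proof that a semisimple Lie algebra has two generators~\cite{Kur51}. For Theorem~B, we use the mean interaction of rapidly oscillating perturbations of the profile.

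To state the third result, take a finite set $\KK\subset\Z^2\times\N$, where $\N=\{1,2,\dots\}$. Put
$$
\HH(\KK)=\lspan\{\cos\lag m,x\rag\sin pz,\ \sin\lag m,x\rag\sin pz:(m,p)\in\KK\},
$$
and let $\Lambda(\KK)$ be the subgroup of $\Z^3$ generated by the vectors $(m,\pm p)$ with $(m,p)\in\KK$.

\begin{mtc}
If $\Lambda(\KK)=\Z^3$, then system \eqref{0.1}--\eqref{0.3} is approximately controllable in every $H^k$ by $\HH(\KK)$-valued controls, for all values of the parameters and all $h\in\VV$. If $\Lambda(\KK)\ne\Z^3$ and $h=0$, it is not approximately controllable in $H$.
\end{mtc}

This answers the question raised in \cite[Section~2.1]{BGN23} in the case of temperature modes. The criterion is the counterpart of those known for the Navier--Stokes system~\cite{AS05,AS06,Ner15}, but there is no condition on the lengths of the wave vectors. For instance, the five functions
$$
\sin z,\quad \cos x_j\sin z,\quad \sin x_j\sin z,\qquad j=1,2,
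$$
give controllability in every $H^k$. They are among the ten modes of \cite{BGN23}. No space $\HH(\KK)$ of smaller dimension works for $h=0$; see Remark~\ref{R:five}.

We do not estimate the degree of the polynomial in Theorem~A. Nor do we characterize the controlling spaces $\HH$ that are not of the form $\HH(\KK)$.

Section~\ref{S:1} contains the functional setting and the short-time limits. In Section~\ref{S:2}, we define a saturation property and show that it implies controllability. Theorems~A, B, and~C are proved in Sections~\ref{S:3}, \ref{S:4}, and~\ref{S:5}, respectively. The short-time limits are established in Section~\ref{S:6}.

\subsubsection*{Notation}

We write $\|\cdot\|_k$ for the $H^k$-norm, and $\|\cdot\|$ and $\lag\cdot,\cdot\rag$ for the $L^2$-norm and scalar product. The same brackets denote the scalar product in $\R^2$. We set $J_T=[0,T]$ and
$$
\ee_m=e^{i\lag m,x\rag},\qquad s_{m,p}=\ee_m\sin pz,\qquad m\in\Z^2,\ p\in\Z.
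$$
The operator $D=(-\p_{zz})^{-1}$ acts on functions that are odd in $z$, so that $D\sin pz=p^{-2}\sin pz$. A prime or a subscript $z$ denotes $\p_z$. A real vector space and its complexification are denoted by the same letter, and bilinear maps are extended bilinearly. The constants $C,c>0$ may change from line to line.

\section{Preliminaries on primitive equations}\label{S:1}

Let $\VV_2$ be the space of smooth real functions on $\T^3$ that are odd in $z$. Let $\VV_1$ be the space of smooth fields $v:\T^3\to\R^2$ that are even in $z$, have zero mean, and satisfy $\int_\T\diver v\,\dd z=0$. The space $H^k$ is the closure of $\VV=\VV_1\times\VV_2$ in the Sobolev norm of order $k$. We write $H=H_1\times H_2$ and denote by $\Pi$ the orthogonal projection onto $H_1$. On even fields, $\Pi$ removes the mean value and the $z$-independent horizontal gradients. Set
\begin{gather*}
w(v)=-\int_0^z\diver v\,\dd z',\qquad K\theta=-\Pi\int_0^z\nabla\theta\,\dd z',\\
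B_1(v,\tilde v)=\Pi\big(\lag v,\nabla\rag\tilde v+w(v)\p_z\tilde v\big),\qquad
B_2(v,\theta)=\lag v,\nabla\rag\theta+w(v)\p_z\theta.
\end{gather*}
A computation on Fourier modes gives
\begin{equation}\label{1.1}
K\theta=\nabla\p_zD\theta,\qquad w(K\theta)=-\Delta D\theta.
\end{equation}
After elimination of $w$ and $\mathsf p$, system \eqref{0.1}--\eqref{0.3} becomes
\begin{equation}\label{1.2}
\dot u=F(u)+(0,\eta),
\end{equation}
where $F=(F_1,F_2)$ is given by
$$
F_1(u)=h_1-L_1v-B_1(v,v)-f\Pi v^\bot-K\theta,\qquad F_2(u)=h_2-L_2\theta-B_2(v,\theta).
$$
The only external result on the PEs that we need is the following; see \cite{CT07}, \cite[Theorem~3.1]{Pet06}, and \cite[Section~1]{BGN23}.

\begin{proposition}\label{P:1.1}
Let $k\ge1$, $T>0$, $u_0\in H^k$, and $\eta\in L^\infty(J_T,\HH)$. Then Eq.~\eqref{1.2} has a unique solution $u(t)=S_t(u_0,\eta)$ in $C(J_T,H^k)\cap L^2(J_T,H^{k+1})$ with $u(0)=u_0$. For fixed $\eta$, the norm of $u$ in this space is bounded when $u_0$ varies in a bounded subset of $H^k$.
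\end{proposition}

We can restart the solution at a time when it is bounded in $H^{k+1}$, and repeat. Hence $S_t(u_0,\eta)\in\VV$ for $t>0$ and $u_0\in V$. Moreover, solutions issued from a bounded subset of $V$ are bounded in $C([\tau,T],H^k)$ for any $\tau>0$ and any $k$.

The next estimate compares a solution with a smooth curve that may be large.

\begin{lemma}\label{L:1.2}
Let $\bar u=(\bar v,\bar\theta):J_\delta\to\VV$ be Lipschitz in time with values in every $H^k$. Suppose that $\|\bar v\|_{C^1(\T^3)}^2\le M_1$ and $\|\bar\theta\|_{C^1(\T^3)}\le M_2$ on $J_\delta$, where $M_2\ge1$. Let $u$ be a solution of \eqref{1.2}, and set
$$
e=u-\bar u,\qquad r=\p_t\bar u-F(\bar u)-(0,\eta),\qquad \|e\|_*^2=M_2\|e_1\|^2+\|e_2\|^2.
$$
Then, with $C$ depending only on $\nu_i$ and $\mu_i$,
\begin{multline*}
\sup_{J_\delta}\|e\|_*^2+\int_0^\delta\big(M_2\|e_1\|_1^2+\|e_2\|_1^2\big)\dd t\\
\le C\exp\big(C(M_1+M_2)\delta\big)\Big(\|e(0)\|_*+\int_0^\delta\|r\|_*\dd t\Big)^2.
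\end{multline*}
\end{lemma}

\begin{proof}
The difference satisfies
\begin{gather*}
\dot e_1+L_1e_1+B_1(v,e_1)+B_1(e_1,\bar v)+f\Pi e_1^\bot+Ke_2=-r_1,\\
\dot e_2+L_2e_2+B_2(v,e_2)+B_2(e_1,\bar\theta)=-r_2.
\end{gather*}
Take the scalar products with $M_2e_1$ and $e_2$, and add. The Coriolis term vanishes. The terms $\lag B_i(v,e_i),e_i\rag$ vanish too, because $(v,w(v))$ is divergence free. Furthermore,
\begin{gather*}
M_2|\lag B_1(e_1,\bar v),e_1\rag|\le CM_2M_1^{1/2}\|e_1\|_1\|e_1\|,\\
M_2|\lag Ke_2,e_1\rag|+|\lag B_2(e_1,\bar\theta),e_2\rag|\le CM_2\|e_1\|_1\|e_2\|.
\end{gather*}
By the Young and Poincar\'e inequalities,
$$
\frac{\dd}{\dd t}\|e\|_*^2+c\big(M_2\|e_1\|_1^2+\|e_2\|_1^2\big)\le C(M_1+M_2)\|e\|_*^2+2\|r\|_*\|e\|_*.
$$
The Gronwall inequality completes the proof.
\end{proof}

Taking a smooth solution for $\bar u$, we see that $S_t(\cdot,\eta):\VV\to\VV$ is continuous for the $L^2$-norm. We also get the following smoothing property.

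\begin{corollary}\label{C:1.3}
Let $u_1\in\VV$, $k\ge0$, and $\e>0$. For any sufficiently small $\tau>0$, there is $\gamma>0$ such that $\|S_t(u,0)-u_1\|_k<\e$ whenever $t\in[\tau,2\tau]$, $u\in\VV$, and $\|u-u_1\|<\gamma$.
\end{corollary}

\begin{proof}
Let $\bar u(t)=S_t(u_1,0)$, and take $\tau$ so small that $\|\bar u(t)-u_1\|_k<\e/2$ on $J_{2\tau}$. Let $\gamma\le1$. By Lemma~\ref{L:1.2}, $\|S_t(u,0)-\bar u(t)\|\le C\gamma$ on $J_{2\tau}$, and $\|S_{t_0}(u,0)\|_1\le C$ at some time $t_0\le\tau/2$. Therefore $\|S_t(u,0)\|_{k+1}\le C$ on $[\tau,2\tau]$. Interpolating between $L^2$ and $H^{k+1}$ and taking $\gamma$ small, we obtain the result.
\end{proof}

For $\vp,\psi\in\VV_2$ and $u=(v,\theta)\in\VV$, define
\begin{align}
\chi(\vp)&=B_2(K\vp,\vp),\nonumber\\
\bb(\vp,\psi)&=B_2(K\vp,\psi)-B_2(K\psi,\vp),\label{1.3}\\
\cc(\vp)&=\bb(\vp,\chi(\vp))-2B_2\big(B_1(K\vp,K\vp),\vp\big),\label{1.4}\\
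\Phi_\vp(u)&=\big(v-K\vp,\ \theta-L_2\vp-B_2(v,\vp)+\tfrac12\chi(\vp)\big).\nonumber
\end{align}
Direct substitution shows that
\begin{equation}\label{1.5}
\Phi_\psi(\Phi_\vp(u))=\Phi_{\vp+\psi}(u)+\tfrac12(0,\bb(\vp,\psi)).
\end{equation}
In particular, $\Phi_{-\vp}$ is the inverse of $\Phi_\vp$. The next proposition is proved in Section~\ref{S:6}. The operation $\bb$ and limits \eqref{1.6}--\eqref{1.8} appear in \cite{BGN23}. Limit \eqref{1.9} is the one that makes a single control possible.

\begin{proposition}\label{P:1.4}
Let $u\in\VV$, $\vp\in\VV_2$, and $a\in\VV_1$. The following limits hold in $H$ as $\delta\to0^+$:
\begin{align}
S_\delta(u,\delta^{-1}\vp)&\to u+(0,\vp),\label{1.6}\\
S_\delta\big(u+(0,\delta^{-1}\vp),0\big)-(0,\delta^{-1}\vp)&\to\Phi_\vp(u),\label{1.7}\\
S_\delta\big(u+(\delta^{-1/2}a,0),0\big)-(\delta^{-1/2}a,0)&\to u-(B_1(a,a),0).\label{1.8}
\end{align}
Moreover, there are times $t_s\in(0,s^{-3}]$ such that
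\begin{equation}\label{1.9}
\Phi_{-s\vp}\big(S_{t_s}(\Phi_{s\vp}(u),0)\big)\to u+\tfrac12(0,\cc(\vp))\quad\text{in $H$ as $s\to+\infty$}.
\end{equation}
\end{proposition}

\section{Controllability of the nonlinear system}\label{S:2}

\subsection{Saturation property and the result}

Let $\Alg(\HH)$ be the smallest subspace of $\VV_2$ that contains $\HH$ and is stable under $\bb$ and $\cc$. Let $\aA(\HH)$ be the smallest such subspace that is, in addition, closed in $\VV_2$ for the $L^2$-norm. Thus a smooth weak $L^2$-limit of elements of $\aA(\HH)$ belongs to $\aA(\HH)$. When $\HH=\R\vp$, we write $\Alg(\vp)$ and $\aA(\vp)$. These spaces do not depend on $\nu_i,\mu_i,f,h$.

\begin{definition}
The space $\HH$ is \emph{saturating} if $s_{m,p}\in\aA(\HH)$ for all $m\ne0$ and $p\ge1$. A profile $\vp$ is saturating if $\R\vp$ is.
\end{definition}

\begin{theorem}\label{T:2.2}
If $\HH$ is saturating, then Eq.~\eqref{1.2} is approximately controllable in $H^k$, for any $k\ge0$, by piecewise constant $\HH$-valued controls.
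\end{theorem}

We first collect some formulas for $\bb$. By \eqref{1.1},
\begin{equation}\label{2.1}
\bb(\vp,\psi)=\lag\nabla\p_zD\vp,\nabla\psi\rag-\psi_z\,\Delta D\vp-\lag\nabla\p_zD\psi,\nabla\vp\rag+\vp_z\,\Delta D\psi.
\end{equation}
Hence, for odd functions $A(z)$ and $B(z)$,
\begin{multline}\label{2.2}
\bb(\ee_mA,\ee_nB)=\ee_{m+n}\Big(|m|^2(DA)B'-|n|^2(DB)A'\\
-\lag m,n\rag\big((DA)'B-A(DB)'\big)\Big).
\end{multline}
In particular, for $p,q\ne0$,
\begin{gather}
\bb(\ee_mA,B)=|m|^2\,\ee_m\,B'DA,\label{2.3}\\
\bb(s_{m,p},s_{-m,q})=|m|^2(p^{-2}-q^{-2})\,\p_z(\sin pz\sin qz),\label{2.4}\\
2\bb(s_{m,p},s_{n,q})=c_+s_{m+n,p+q}+c_-s_{m+n,p-q},\label{2.5}
\end{gather}
where $c_\pm=q|m|^2p^{-2}\mp p|n|^2q^{-2}+(q^{-1}\mp p^{-1})\lag m,n\rag$.

For each $\kappa\in\Z^2\setminus\{0\}$, fix a grid $G_\kappa=m_0+\{0,1,2\}^2\subset\Z^2$ that contains neither $0$ nor $\kappa$, with $|m_0-\kappa/2|\le C$.

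\begin{lemma}\label{L:2.3}
The functions $\ee_\kappa(DA)B'$ and $\ee_\kappa(DB)A'$ are linear combinations of the nine brackets $\bb(\ee_mA,\ee_{\kappa-m}B)$, $m\in G_\kappa$, with coefficients $O(|\kappa|^4)$.
\end{lemma}

\begin{proof}
With $n=\kappa-m$, the right-hand side of \eqref{2.2} is a polynomial of degree at most two in $m$. Lagrange interpolation expresses its values at $m=\kappa$ and $m=0$ through its values on $G_\kappa$. These two values are $|\kappa|^2\ee_\kappa(DA)B'$ and $-|\kappa|^2\ee_\kappa(DB)A'$.
\end{proof}

\subsection{Proof of Theorem \ref{T:2.2}}

For $u,u'\in\VV$, we write $u\rs u'$ if, for any $\e>0$, there are a time $t\in(0,\e)$ and a piecewise constant $\HH$-valued control $\eta$ such that $\|S_t(u,\eta)-u'\|<\e$. Clearly $u\rs u$. Concatenating controls and using the $L^2$-continuity of $S_t(\cdot,\eta)$, we get the following rule:
\begin{equation}\label{2.6}
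\begin{gathered}
\text{if }u\rs u_n,\quad S_{t_n}(u_n,0)\rs u_n',\quad 0\le t_n\to0,\\
\text{and }u_n'\to u'\in\VV\text{ in }H,\quad\text{then }u\rs u'.
\end{gathered}
\end{equation}
In particular, the relation $\rs$ is transitive. It follows that the sets
\begin{align*}
\EE_1&=\{a\in\VV_1:u\rs u+(ra,0)\text{ for all }u\in\VV,\ r\in\R\},\\
\EE_2&=\{\vp\in\VV_2:u\rs u+(0,r\vp)\text{ for all }u\in\VV,\ r\in\R\}
\end{align*}
are vector spaces, closed in $\VV_1$ and $\VV_2$ for the $L^2$-norm.

\subsubsection{Controllability of the temperature}

\begin{proposition}\label{P:2.4}
If $\HH$ is saturating, then $\EE_2=\VV_2$, and $u\rs\Phi_\vp(u)$ for all $u\in\VV$ and $\vp\in\VV_2$.
\end{proposition}

\begin{proof}
\emph{Step~1. The inclusion $\aA(\HH)\subset\EE_2$.} By \eqref{1.6}, $\HH\subset\EE_2$. By \eqref{1.7} and \eqref{2.6},
\begin{equation}\label{2.7}
u\rs\Phi_\vp(u)\quad\text{for }u\in\VV,\ \vp\in\EE_2.
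\end{equation}
Let $\vp,\psi\in\EE_2$. By \eqref{1.5}, the map $\Phi_{-\vp-\psi}\circ\Phi_\psi\circ\Phi_\vp$ is the translation by $\frac12(0,\bb(\vp,\psi))$. By \eqref{1.9}, \eqref{2.6}, and \eqref{2.7}, we have $u\rs u+\frac12(0,\cc(\vp))$. Replacing $\vp$ by $r\vp$ multiplies $\bb(\vp,\psi)$ by $r$ and $\cc(\vp)$ by $r^3$. So both vectors belong to $\EE_2$, and $\aA(\HH)\subset\EE_2$.

\emph{Step~2. Functions of $z$.} By saturation and closedness, $\EE_2$ contains all $\vp\in\VV_2$ with zero horizontal mean. By \eqref{2.4}, it also contains
$$
\psi=(p+1)\sin(p+1)z-(p-1)\sin(p-1)z,\qquad p\ge2.
$$
Since $K\psi=0$, we have $\Phi_{r\psi}(u)=u-r(0,L_2\psi+w(v)\psi')$. The function $w(v)\psi'$ has zero horizontal mean, so it can be removed by a translation. Hence \eqref{2.7} gives $L_2\psi=-\mu_2\psi''\in\EE_2$. The span of $\psi$ and $\psi''$ contains $\sin(p\pm1)z$. Thus $\EE_2$ contains all the Fourier modes, and $\EE_2=\VV_2$.
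\end{proof}

\subsubsection{Controllability of the velocity}

The following argument is a shorter form of the one in \cite[Section~5.1.2]{BGN23}.

\begin{proposition}\label{P:2.5}
If $\HH$ is saturating, then $\EE_1=\VV_1$.
\end{proposition}

\begin{proof}
\emph{Step~1. Gradients.} We apply $\Phi_\vp$ and then restore the temperature by Proposition~\ref{P:2.4}. This shows that $\EE_1$ contains the space
$$
\PP=K\VV_2=\{\Pi\nabla g:g\text{ is smooth and even in }z\}.
$$

\emph{Step~2. Quadratic terms.} Let $\vp=\cos(\lag m,x\rag+\gamma)\sin pz$ and $\la_\vp=|m|^2/p^2$, and let $\psi$ be another function of this type. By \eqref{1.1}, $w(K\vp)=\la_\vp\vp$ and $\p_zK\vp=-\nabla\vp$. Therefore
\begin{align*}
B_1(K\vp,K\psi)+B_1(K\psi,K\vp)&=\Pi\big(\nabla\lag K\vp,K\psi\rag-\la_\vp\vp\nabla\psi-\la_\psi\psi\nabla\vp\big)\\
&\equiv(\la_\psi-\la_\vp)\,\Pi(\vp\nabla\psi)\pmod\PP,
\end{align*}
where $\lag K\vp,K\psi\rag$ is the pointwise product. In particular, $B_1(K\vp,K\vp)\in\PP$. Using \eqref{1.8} and \eqref{2.6} with $a=rK\vp+K\psi$, $r\in\R$, we conclude that $\Pi(\vp\nabla\psi)\in\EE_1$ if $\la_\vp\ne\la_\psi$. In complex form, this gives
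$$
\Pi\big(n\,\ee_{m+n}\sin pz\sin z\big)\in\EE_1\quad\text{if }|m|\ne p|n|.
$$
Given $\kappa\ne0$ and $p\ge1$, choose $n$ not parallel to $\kappa$ such that $|\kappa-n|\ne p|n|$. By Step~1, we obtain $\kappa^\bot\ee_\kappa\sin pz\sin z\in\EE_1$. Taking $m=-n$, we also obtain $n\sin pz\sin z\in\EE_1$ for all $n\in\Z^2$ and $p\ge2$.

\emph{Step~3. Density.} Let $a=\sum_\kappa a_\kappa(z)\ee_\kappa\in H_1$ be orthogonal to $\EE_1$, and let $\kappa\ne0$. The even function $\lag a_\kappa,\kappa\rag$ has zero mean and is orthogonal to all $\cos pz$, so it vanishes. The odd function $\lag a_\kappa,\kappa^\bot\rag\sin z$ is orthogonal to all $\sin pz$, so it vanishes too. Finally, $a_0\sin z$ is orthogonal to $\sin pz$ for $p\ge2$. Thus $a_0$ is constant, and hence zero. So $\EE_1$ is dense in $H_1$, and therefore equal to $\VV_1$.
\end{proof}

\subsubsection{Completion of the proof}

By Propositions~\ref{P:2.4} and~\ref{P:2.5}, $u\rs u'$ for all $u,u'\in\VV$. Let $T,\e,k,u_0,u_1$ be given. By density, we may assume that $u_1\in\VV$. Take $\tau<T/2$ and $\gamma$ as in Corollary~\ref{C:1.3}. We apply the zero control on $[0,T-2\tau]$, after which the state is in $\VV$. Next, in a time less than $\tau$, we bring the state to $L^2$-distance less than $\gamma$ from $u_1$. We use the zero control for the remaining time, which lies in $[\tau,2\tau]$. Then $\|u(T)-u_1\|_k<\e$. This proves Theorem~\ref{T:2.2}.

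\section{A saturating trigonometric polynomial}\label{S:3}

Theorem~A follows from Theorem~\ref{T:2.2} and the next result.

\begin{theorem}\label{T:3.1}
There is a saturating real trigonometric polynomial $\vp\in\VV_2$.
\end{theorem}

\subsection{A finite criterion for saturation}

We expand odd functions as $\vp=\sum_k\vp_ks_k$, where $k=(m,p)\in\Z^2\times\N$, and set
$$
|k|_\infty=\max(|m_1|,|m_2|,p),\qquad|\vp|_\sigma=\sum_k|\vp_k|\exp(\sigma|k|_\infty).
$$
It follows from \eqref{2.5} that
\begin{equation}\label{3.1}
|\bb(\vp,\psi)|_{\sigma'}\le C(\sigma-\sigma')^{-3}|\vp|_\sigma|\psi|_\sigma,\qquad0\le\sigma'<\sigma\le1.
\end{equation}
By \eqref{2.4}, the values of $\bb$ lie in the space
$$
\ZZ=\Big\{\vp\in\VV_2:\sum_{p\text{ odd}}p^{-1}\vp_{0,p}=\sum_{p\text{ even}}p^{-1}\vp_{0,p}=0\Big\}.
$$
Let $I=(\Z^2\times\N)\setminus\{(0,1),(0,2)\}$. For $k=(m,p)\in I$, put $\hat s_k=s_k$ if $m\ne0$. If $m=0$, put $\hat s_k=\sin pz-(\bar p/p)\sin\bar pz$, where $\bar p\in\{1,2\}$ has the parity of $p$. Then $|\hat s_k|_\sigma\le2\exp(\sigma|k|_\infty)$, and any $\vp\in\ZZ$ can be written as $\sum_{k\in I}\vp_k\hat s_k$. For a subspace $E\subset\ZZ$, define
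$$
d_E(R,\sigma)=\max_{k\in I,\ |k|_\infty\le R}\ \inf_{\vp\in E}|\hat s_k-\vp|_\sigma.
$$
This quantity is non-decreasing in $R$ and in $\sigma$.

\begin{proposition}\label{P:3.2}
For any $\sigma\in(0,1]$, there are $R,\delta>0$ with the following property. If $E\subset\ZZ$ is a subspace such that $\bb(E,E)\subset E$ and $d_E(R,\sigma)<\delta$, then every $\hat s_k$, $k\in I$, is a uniform limit of elements of $E$.
\end{proposition}

\begin{proof}
We write $d$ for $d_E$.

\emph{Step~1. Producing higher modes.} Let $R$ exceed a large absolute constant, and let $k=(\kappa,r)\in I$ satisfy $|k|_\infty\le3R/2$. We claim that $\hat s_k$ is a linear combination of brackets $\bb(\hat s_l,\hat s_{l'})$ with $|l|_\infty,|l'|_\infty\le R$, and that the sum of the moduli of the coefficients is at most $R^C$.

If $\kappa\ne0$, apply Lemma~\ref{L:2.3} with $A=\sin pz$ and $B=\sin qz$. The two functions in that lemma are
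$$
\frac q{2p^2}(s_{\kappa,p+q}+s_{\kappa,p-q}),\qquad\frac p{2q^2}(s_{\kappa,p+q}-s_{\kappa,p-q}).
$$
It remains to take $(p,q)=(\lceil r/2\rceil,\lfloor r/2\rfloor)$ if $r\ge2$, and $(p,q)=(2,1)$ if $r=1$. If $\kappa=0$, use \eqref{2.4} with $m=(1,0)$, $p+q=r$, and $p-q=\bar r$. This proves the claim.

We now replace $\hat s_l$ and $\hat s_{l'}$ by their approximations in $E$ and use \eqref{3.1}. If $d(R,\sigma)\le1$, we obtain
\begin{equation}\label{3.2}
d(3R/2,\sigma')\le R^C(\sigma-\sigma')^{-3}e^{\sigma R}\,d(R,\sigma),\qquad\sigma'<\sigma\le1.
\end{equation}

\emph{Step~2. Correcting the errors.} For $\sigma'<\sigma$ and $R'\ge R$, we have
\begin{equation}\label{3.3}
d(R,\sigma')\le d(R,\sigma)\big(d(R',\sigma')+2e^{-(\sigma-\sigma')R'}\big).
\end{equation}
Indeed, if $\vp\in E$, then $\psi=\hat s_k-\vp$ belongs to $\ZZ$, so $\psi=\sum_{l\in I}\psi_l\hat s_l$. In the norm $|\cdot|_{\sigma'}$, the sum over $|l|_\infty\le R'$ is at distance at most $|\psi|_\sigma d(R',\sigma')$ from $E$. The remaining sum has norm at most $2|\psi|_\sigma e^{-(\sigma-\sigma')R'}$.

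\emph{Step~3. Iteration.} We shall find constants $a$ and $R_0$ such that the conditions
\begin{equation}\label{3.4}
R\ge R_0,\qquad\sigma\le1,\qquad t:=\sigma R\ge\log R,\qquad d(R,\sigma)\le e^{-at}
\end{equation}
imply the same conditions for $R_+=3R/2$ and $\sigma_+=(t+1)/R_+$. If $t\ge8$, then $\sigma_+\le3\sigma/4$, and only the last condition needs a proof.

Let $J$ be an integer, and let $R_0\ge6J$. Apply \eqref{3.2} $J$ times, decreasing $\sigma$ by $\sigma/(6J)$ each time. Since $\sigma^{-1}\le R\le e^t$, we get
$$
d(R_+,5\sigma/6)\le e^{(C_1-a)t},\qquad d\big((3/2)^JR,5\sigma/6\big)\le e^{(C_J-a)t}.
$$
Here $C_1$ is an absolute constant, and $C_J\ge C_1$ depends only on $J$. The intermediate values of $d$ obey the second bound too, so \eqref{3.2} is applicable if $a\ge C_J$. Now \eqref{3.3} gives
$$
d(R_+,\sigma_+)\le e^{(C_1-a)t}\big(e^{(C_J-a)t}+2e^{-(3/2)^Jt/12}\big).
$$
Choose $J$ with $(3/2)^J\ge12(C_1+1)$, then $a=C_1+C_J+1$, and finally $R_0$ with $\log R_0\ge a+8$. Then $d(R_+,\sigma_+)\le3e^{-(a+1)t}\le e^{-a(t+1)}$, as required.

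Given $\sigma$, take $R\ge R_0$ with $\sigma R\ge\log R$, and set $\delta=e^{-a\sigma R}$. Iterating \eqref{3.4}, we find that $d((3/2)^nR,0)\le e^{-an}$ for all $n$.
\end{proof}

\subsection{A generating family of eigenvectors}

Let $b=\sqrt7/4$, and define
$$
\xi(z)=\sin z\,(1+4b\cos z),\qquad\psi_*(z)=\int_0^z\frac{1+4b\cos z'}{1+b\cos z'}\,\dd z'.
$$
The integrand equals $4-3/(1+b\cos z')$, and its mean value is $4-3(1-b^2)^{-1/2}=0$. So $\psi_*$ is odd, periodic, and real-analytic. Since $D\xi=\sin z\,(1+b\cos z)$, we have $\psi_*'D\xi=\xi$. By \eqref{2.3}, the operator $\TT=\bb(\cdot,\psi_*)$ satisfies
\begin{equation}\label{3.5}
\TT(g\xi)=\la g\xi\quad\text{if }g=g(x)\text{ and }-\Delta g=\la g.
\end{equation}

\begin{proposition}\label{P:3.3}
There are real trigonometric polynomials $g_j(x)$, $j\ge1$, such that $-\Delta g_j=\la_jg_j$ with pairwise distinct $\la_j>0$, and the following holds. The span $\BB$ of the brackets $\bb(g_i\xi,g_j\xi)$ and of all the longer iterated brackets of the functions $g_j\xi$ contains $\hat s_k$ for every $k\in I$.
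\end{proposition}

\begin{proof}
\emph{Step~1. Horizontal frequencies.} Enumerate the functions $X=\lag\kappa,x\rag-\gamma$, where $\kappa\ne0$ and $\gamma\in\{0,\pi/2\}$. For any integer $n\ge2$,
$$
\cos X=\cos nX\cos(n+1)X+\cos3nX\cos(3n+1)X-\cos2nX\cos(4n+1)X.
$$
For each $X$ in turn, we add the six functions on the right-hand side to the sequence $\{g_j\}$. We take $n$ so large that their eigenvalues exceed all the previous ones. By \eqref{2.2},
$$
\bb(g_i\xi,g_j\xi)=(\la_i-\la_j)\,g_ig_j\,A_1,\qquad A_1=(D\xi)\xi'.
$$
Hence $\ee_\kappa A_1\in\BB$ for all $\kappa\ne0$.

Let $\WW$ be the space of odd complex trigonometric polynomials $A(z)$ such that $\ee_\kappa A\in\BB$ for all $\kappa\ne0$. It contains $A_1$. By Lemma~\ref{L:2.3}, it is stable under the operation
$$
A*B=(DA)B'.
$$
We shall prove that $\WW$ contains all odd trigonometric polynomials. This gives $\hat s_{m,p}\in\BB$ for $m\ne0$, and the case $m=0$ then follows from \eqref{2.4}.

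\emph{Step~2. $\WW$ has finite codimension.} For $A$ of degree $p\ge2$, let $\alpha(A)$ be the ratio of the coefficient of $\sin(p-1)z$ to that of $\sin pz$. If $B$ has degree $q\ge2$, then $A*B$ has degree $p+q$, and
$$
\alpha(A*B)=\frac{p^2}{(p-1)^2}\,\alpha(A)+\frac{q-1}q\,\alpha(B).
$$
Thus $A_1=\xi*\xi$ has degree $4$, and $\alpha_1:=\alpha(A_1)=\frac92\alpha(\xi)\ne0$. The polynomial $A_2=A_1*A_1$ has degree $8$, and $\alpha(A_2)=\frac{91}{36}\alpha_1$. Next,
$$
\alpha(A_1*A_2)=\frac{383}{96}\,\alpha_1\ \ne\ \frac{1021}{252}\,\alpha_1=\alpha(A_2*A_1).
$$
So a linear combination of these two polynomials of degree $12$ has degree exactly $11$. The set of degrees of elements of $\WW$ is stable under addition and contains $4$ and $11$. It therefore contains all large integers.

\emph{Step~3. The annihilator of $\WW$.} We identify linear functionals on odd trigonometric polynomials with odd formal series $\ell=\sum_{q\in\Z}\ell_qe^{iqz}$. The value of $\ell$ at $A$ is the constant term of $\ell A$. Let $\NN$ be the annihilator of $\WW$. It is finite-dimensional by Step~2. Taking the adjoints of $B\mapsto A*B$ and $B\mapsto B*A$, we get
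\begin{equation}\label{3.6}
(\ell\,DA)'\in\NN,\qquad D(\ell A')\in\NN\qquad\text{for }\ell\in\NN,\ A\in\WW.
\end{equation}
By the first relation, the map $A\mapsto\ell\,DA$ sends the infinite-dimensional space $\WW$ into a finite-dimensional space. So $\ell\,DA=0$ for some $A\ne0$. This is a linear recurrence with constant coefficients for the sequence $(\ell_q)$. Hence any $\ell\in\NN$ has the form
\begin{equation}\label{3.7}
\ell_q=\sum_\zeta P_\zeta(q)\,\zeta^{-q},
\end{equation}
where the sum runs over finitely many complex $\zeta\ne0$ and the $P_\zeta$ are polynomials. These polynomials are uniquely determined by the values $\ell_q$, $q\ge1$. We regard a trigonometric polynomial $G$ as a Laurent polynomial in $e^{iz}$, and denote by $G[\zeta]$ its value at $e^{iz}=\zeta$. If $G[\zeta]\ne0$, multiplication of $\ell$ by $G$ preserves the degree of $P_\zeta$.

\emph{Step~4. $\NN=\{0\}$.} Suppose that $P_\zeta\ne0$ for some $\zeta$ and some $\ell\in\NN$. Choose $\ell$ for which $\deg P_\zeta$ is maximal. Differentiation raises this degree by one. So the first relation in \eqref{3.6} forces $(DA)[\zeta]=0$ for all $A\in\WW$. This means that the series with coefficients $q^{-2}(\zeta^q-\zeta^{-q})$, $q\ne0$, belongs to $\NN$. It can have the form \eqref{3.7} only if $\zeta=\zeta^{-1}$. Thus $\zeta=\pm1$, and
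$$
A_1'[\pm1]=(b\pm1)(4b\pm1)\ne0.
$$
Now choose $\ell\in\NN$ for which $P_\zeta$ is non-zero and of minimal degree. The series $\tilde\ell=D(\ell A_1')$ belongs to $\NN$ and satisfies $q^2\tilde\ell_q=(\ell A_1')_q$. Hence $q^2\tilde P_\zeta(q)$ is a non-zero polynomial of the same degree as $P_\zeta$. This contradicts minimality. So $\NN=\{0\}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:3.1}}

Fix $\sigma_*\in(0,1]$ such that $|\psi_*|_{\sigma_*}<\infty$. Let $R$ and $\delta$ be given by Proposition~\ref{P:3.2} for $\sigma=\sigma_*/2$. By Proposition~\ref{P:3.3}, there is $n$ such that all $\hat s_k$ with $|k|_\infty\le R$ are linear combinations of iterated brackets of $g_1\xi,\dots,g_n\xi$. Let $\psi_N$ be the $N$-th partial Fourier sum of $\psi_*$, and set
\begin{equation}\label{3.8}
\vp_N=\psi_N+N^{-1}\rho,\qquad\rho=(g_1+\dots+g_n)\,\xi.
\end{equation}
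We show that $\vp_N$ is saturating for all large $N$.

Let $\mathcal M$ be the space of limits of sequences $y_N\in\Alg(\vp_N)$ that converge in every norm $|\cdot|_{\sigma'}$ with $\sigma'<\sigma_*$. By \eqref{3.1}, $\mathcal M$ is stable under $\bb$. It contains $\psi_*=\lim\vp_N$, so it is invariant under $\TT$. Since $K\psi_N=0$, we have
\begin{gather*}
\chi(\vp_N)=N^{-1}\bb(\rho,\psi_N)+N^{-2}\chi(\rho),\\
\cc(\vp_N)=\bb(\vp_N,\chi(\vp_N))-2N^{-2}B_2\big(B_1(K\rho,K\rho),\vp_N\big).
\end{gather*}
Therefore $-N\cc(\vp_N)\to-\bb(\psi_*,\TT\rho)=\TT^2\rho$. By \eqref{3.5}, it follows that
$$
\TT^i\rho=\sum_{j=1}^n\la_j^i\,g_j\xi\in\mathcal M\quad\text{for all }i\ge2.
$$
The $\la_j$ are distinct and non-zero, so $g_j\xi\in\mathcal M$ for $j\le n$.

Let $E_N$ be the span of the brackets $\bb(y,\tilde y)$ with $y,\tilde y\in\Alg(\vp_N)$. It is contained in $\ZZ\cap\Alg(\vp_N)$ and is stable under $\bb$. By the choice of $n$, we have $d_{E_N}(R,\sigma)\to0$ as $N\to\infty$. As soon as this number is less than $\delta$, Proposition~\ref{P:3.2} shows that $\aA(\vp_N)$ contains $\hat s_k$ for all $k\in I$. Thus $\vp_N$ is saturating. This proves Theorems~\ref{T:3.1} and~A.

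\begin{remark}\label{R:open}
The inequality $d_{E_N}(R,\sigma)<\delta$ is realized by finitely many expressions that are polynomial in the profile. So it remains true for all profiles close to $\vp_N$ in any finite-dimensional space of odd trigonometric polynomials containing $\vp_N$.
\end{remark}

\section{Generic profiles}\label{S:4}

In this section, we prove that a generic $\vp\in\VV_2$ is saturating. By Theorem~\ref{T:2.2}, this implies Theorem~B. Functions with compact support in the layer $\Lay=\T^2\times(0,\pi)$ are identified with their odd periodic extensions. We set
$$
\Omega(\vp)=\{(x,z)\in\Lay:\vp_z(x,z)\ne0\},
$$
and, for $A,y\in\VV_2$,
$$
\Gamma(A,y)=\p_z\big(y_z(DA)^2-A\,D(y_z\,DA)\big).
$$

\subsection{Oscillating directions}

\begin{proposition}\label{P:4.1}
For $\vp$ in a residual subset of $\VV_2$, we have $\Gamma(A,y)\in\aA(\vp)$ for all real $A\in C_c^\infty(\Omega(\vp))$ and all real $y\in\aA(\vp)$.
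\end{proposition}

\begin{proof}
For an integer $\la\ge1$, let
$$
[X]_\la=\max_{|\alpha|+j\le4}\|(\la^{-1}\nabla)^\alpha\p_z^jX\|_{L^\infty}.
$$
We call $A$ an \emph{amplitude} of $\vp$ if there are integers $\la_n\to\infty$ and elements $X_n\in\Alg(\vp)$ such that $[X_n-\cos(\la_nx_1)A]_{\la_n}\to0$.

\emph{Step~1. Amplitudes give new directions.} Let $A$ be an amplitude, let $y\in\aA(\vp)$, and put $B=y_zDA$. By \eqref{2.1},
$$
Y_n:=\la_n^{-2}\bb(X_n,y)=\cos(\la_nx_1)B+o(1).
$$
The error tends to zero uniformly, together with its derivatives $(\la_n^{-1}\nabla)^\alpha\p_z^j$ of order at most two. Using \eqref{2.1} again, we find
\begin{multline*}
\la_n^{-2}\bb(X_n,Y_n)=\cos^2(\la_nx_1)\big(B_zDA-A_zDB\big)\\
+\sin^2(\la_nx_1)\big(B(DA)_z-A(DB)_z\big)+o(1)
\end{multline*}
uniformly on $\T^3$. This sequence lies in $\aA(\vp)$ and converges weakly in $L^2$ to $\frac12\Gamma(A,y)$. So $\Gamma(A,y)\in\aA(\vp)$.

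\emph{Step~2. Creating an amplitude by a small perturbation.} Let $\vp_0\in\VV_2$, $A\in C_c^\infty(\Omega(\vp_0))$, and $k\ge0$. Choose $n\ge2$ with $2n\ge k+2$, and let $\TT_0=(\p_z\vp_0)D$. On $C_c^\infty(\Omega(\vp_0))$, this operator has the right inverse $A\mapsto-\p_{zz}(A/\p_z\vp_0)$. So there is $\rho$ with $\TT_0^n\rho=A$. Set
$$
\vp=\vp_0+\e\cos(\la x_1)\rho,\qquad\e=\la^{-k-1}.
$$
Then $\vp\to\vp_0$ in $C^k$ as $\la\to\infty$.

We write $O(\la^s)$ for a sum of boundedly many terms $e^{ij\la x_1}G_j$, where the integers $j$ are bounded and $\la^{-s}G_j$ is bounded in $C^\infty$. The operators $D$, $\p_z$, and $\Pi$ preserve this class, and a horizontal derivative raises $s$ by at most one. Define
$$
X_2=-\cc(\vp),\qquad X_{j+1}=\bb(X_j,\vp),
$$
and let $X_j^0$ be the same expressions with $\vp_0$ in place of $\vp$. We claim that
\begin{equation}\label{4.1}
X_j=X_j^0+\e\la^{2j}\big(\cos(\la x_1)\TT_0^j\rho+O(\la^{-1})\big),\qquad j\ge2.
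\end{equation}
By \eqref{2.1}, for a fixed $G\in\VV_2$,
\begin{equation}\label{4.2}
\bb(\cos(\la x_1)G,\vp_0)=\la^2\cos(\la x_1)\TT_0G+O(\la).
\end{equation}
Similarly, the part of $\chi(\vp)$ that is linear in $\e$ equals $\e(\la^2\cos(\la x_1)\TT_0\rho+O(\la))$. Each term of $\cc(\vp)$ contains four horizontal derivatives, so the terms of higher order in $\e$ are $O(\e^2\la^4)$. In the linear part of $B_2(B_1(K\vp,K\vp),\vp)$, at most three horizontal derivatives fall on the oscillating factor. Together with \eqref{4.2} and the inequality $\e\le\la^{-1}$, this gives \eqref{4.1} for $j=2$. The general case follows by induction from \eqref{4.2}.

Since $\e\la^{2n}\ge\la$, we conclude that
$$
\e^{-1}\la^{-2n}X_n=\cos(\la x_1)A+O(\la^{-1}).
$$

\emph{Step~3. The Baire argument.} For $A\in C_c^\infty(\Lay)$ and $j\ge1$, let $\mathcal O_{A,j}$ be the set of $\vp$ for which there are $\la\ge j$ and $X\in\Alg(\vp)$ with $[X-\cos(\la x_1)A]_\la<1/j$. This set is open, because $X$ is given by a finite expression that depends continuously on $\vp$. By Step~2, its closure contains the open set $\mathcal U_A=\{\vp:\supp A\subset\Omega(\vp)\}$. Hence $\mathcal U_A\setminus\mathcal O_{A,j}$ is nowhere dense.

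Let $A$ range over a countable family with the following property: for any open set $O\subset\Lay$, its members supported in $O$ are $C^1$-dense in $C_c^\infty(O)$. Let $\vp$ lie outside all the corresponding sets $\mathcal U_A\setminus\mathcal O_{A,j}$. Then every member of the family supported in $\Omega(\vp)$ is an amplitude of $\vp$. It remains to apply Step~1 and the continuity of $A\mapsto\Gamma(A,y)$ from $C^1$ to $L^2$.
\end{proof}

\subsection{Proof of Theorem B}

The profiles for which $0$ is a regular value of $\vp_z$ on $\Lay$ form a residual set. Indeed, on a compact part of $\Lay$ this condition is open. It is dense by Sard's theorem, since we can subtract from $\vp$ a small multiple of a function that equals $z$ on that part. Fix $\vp$ that satisfies this condition and the conclusion of Proposition~\ref{P:4.1}. Let $\ell\in H_2$ be orthogonal to $\aA(\vp)$, and consider the distribution $\omega=\ell_{zz}$ on $\Lay$.

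\emph{Step~1. $\omega=0$ in $\Omega=\Omega(\vp)$.} Put $a=1/\vp_z$. For $\beta\in C_c^\infty(\Omega)$, take $\alpha=-a\beta_{zz}$ and $A=-\alpha_{zz}$. Then $DA=\alpha$ and $D(\vp_zDA)=\beta$, so $\Gamma(A,\vp)=\p_{zz}(\alpha_z\beta-\alpha\beta_z)$. Integrating by parts, we get
$$
0=\lag\omega,\alpha_z\beta-\alpha\beta_z\rag=\tfrac12\lag(a\omega_z)_{zz},\beta^2\rag-\lag2a\omega_z+a_z\omega,\beta_z^2\rag.
$$
Apply this to $\beta\cos Nz$ and $\beta\sin Nz$, and add. The coefficient of $N^2$ gives $\lag2a\omega_z+a_z\omega,\beta^2\rag=0$. Every test function is a difference of two squares. Hence
$$
2a\omega_z+a_z\omega=0,\quad\text{and then}\quad(a\omega_z)_{zz}=0\quad\text{in }\Omega.
$$
In a box contained in $\Omega$, the first equation gives $\omega=c(x)|a|^{-1/2}$ for some distribution $c$. The second one becomes $c(x)\,\p_z^3|a|^{1/2}=0$.

Take a point of $\Omega$ and the maximal vertical segment in $\Omega$ through it. Since $\vp$ vanishes for $z=0$ and $z=\pi$, Rolle's theorem shows that $\vp_z=0$ at one end of this segment. So $|a|^{1/2}$ is unbounded on the segment, and $\p_z^3|a|^{1/2}\ne0$ at some point of it. Using a thin box that contains both points, we conclude that $\omega=0$ near the first one.

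\emph{Step~2. Crossing the surface $\Sigma=\Lay\setminus\Omega$.} Take a point of $\Sigma$ at which $\vp_{zz}\ne0$. The vertical line through it meets $\Omega$. Let $A\ge0$ in $C_c^\infty(\Omega)$ be positive at a point of this line. Let $O$ be a small box around the point of $\Sigma$, disjoint from $\supp A$, in which $\Sigma$ is a graph $z=\zeta(x)$ that stays away from the top and the bottom. By the maximum principle, we can assume that $P=DA$ is positive in $O$. Note that $P$ is affine in $z$ in $O$.

By Step~1, every element of $H_2$ orthogonal to $\aA(\vp)$ is affine in $z$ on each side of $\Sigma$ in $O$, for almost every $x$. Consequently, $y=G_{zz}$ belongs to $\aA(\vp)$ for any $G\in C_c^\infty(O)$ such that $G=G_z=0$ on $\Sigma$. The function $D(y_zP)=2GP_z-G_zP$ is supported in $O$, where $A=0$. So $\Gamma(A,y)=\p_z(G_{zzz}P^2)$. Let $[\ell]$ and $[\ell_z]$ denote the jumps across $\Sigma$. Integrating by parts on both sides of $\Sigma$, we obtain
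$$
0=\int_O\ell\,\Gamma(A,y)=\int P^2\big([\ell_z]\,G_{zz}-[\ell]\,G_{zzz}\big)\Big|_{z=\zeta(x)}\dd x.
$$
The traces of $G_{zz}$ and $G_{zzz}$ on $\Sigma$ are arbitrary test functions of $x$. Hence both jumps vanish, and $\omega=0$ in $O$.

\emph{Step~3. Conclusion.} We have shown that $\omega=0$ outside the set $\Sigma_0=\{\vp_z=\vp_{zz}=0\}$. This is the critical set of the projection of the surface $\Sigma$ to $\T^2$. By Sard's theorem, its image has measure zero. For any compact interval $J\subset(0,\pi)$, the image of $\Sigma_0\cap(\T^2\times J)$ is also closed. It follows that $\ell(x,\cdot)$ is affine on $(0,\pi)$ for almost every $x$.

Since $\ell$ was arbitrary, $\aA(\vp)$ contains $\ee_mP''(z)$ for all $m\in\Z^2$ and all $P\in C_c^\infty(0,\pi)$. Given such a $P$, choose $Q\in C_c^\infty(0,\pi)$ with $Q'''=1$ on $\supp P$. Lemma~\ref{L:2.3} with $A=P''$ and $B=Q''$ gives $\ee_\kappa P\in\aA(\vp)$ for all $\kappa\ne0$. The functions $P$ are dense in $L^2(0,\pi)$, so $\vp$ is saturating. This proves Theorem~B.

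\section{Saturating sets of Fourier modes}\label{S:5}

\subsection{Sufficiency in Theorem C}

Assume that $\Lambda(\KK)=\Z^3$. By Theorem~\ref{T:2.2}, it suffices to show that $\HH(\KK)$ is saturating. Let $\aA=\aA(\HH(\KK))$, and define
$$
\aA_n=\{A(z):\ee_nA\in\aA\},\qquad\sS=\{(n,q)\in\Z^2\times\Z:n\ne0,\ q\ne0,\ s_{n,q}\in\aA\}.
$$
The set $\sS$ is invariant under $n\mapsto-n$ and $q\mapsto-q$. It contains the elements of $\KK$ with non-zero horizontal part. We fix one of them, $k_0=(m_0,p_0)$.

\emph{Step~1. Functions of $z$.} Let $\vp=\cos X\sin p_0z$, where $X=\lag m_0,x\rag+\gamma$. Then
\begin{gather*}
K\vp=-p_0^{-1}m_0\sin X\cos p_0z,\qquad\chi(\vp)=\frac{|m_0|^2}{2p_0}\sin2p_0z,\\
B_1(K\vp,K\vp)=\frac{|m_0|^2}{2p_0^2}\,\Pi\nabla\big(\sin^2X-\sin^2p_0z\big)=0.
\end{gather*}
By \eqref{2.3}, $\cc(\vp)=|m_0|^4p_0^{-2}\vp\cos2p_0z$. As $\gamma$ is arbitrary, we get $(m_0,3p_0)\in\sS$.

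By \eqref{2.4}, $\aA_0$ now contains $2\sin4p_0z-\sin2p_0z$. By \eqref{2.3}, $\aA_{m_0}$ is then invariant under $A\mapsto(4\cos4p_0z-\cos2p_0z)DA$. For odd $j\ge1$, this operator maps $\sin jp_0z$ to a non-zero multiple of $\sin(j+4)p_0z$ plus lower odd harmonics. By induction, $(m_0,jp_0)\in\sS$ for all odd $j$. Using \eqref{2.4} again, we see that $\aA_0$ contains $(j+1)\sin(2j+2)p_0z-j\sin2jp_0z$ for all $j\ge1$. Summation gives $j\sin2jp_0z-\sin2p_0z\in\aA_0$. Hence each $\aA_n$ with $n\ne0$ is invariant under the operators
$$
A\mapsto M_j\,DA,\qquad M_j=\cos2jp_0z-j^{-2}\cos2p_0z,\quad j\ge2.
$$

\emph{Step~2. Separating the harmonics.} Let $A\in\aA_n$ be a trigonometric polynomial, where $n\ne0$. Put $\Theta=DA$ and $N=2jp_0$. As $j\to\infty$,
$$
N^2D(M_j\Theta)=\Theta\cos Nz-4p_0^2D(\Theta\cos2p_0z)+o(1)\quad\text{in }L^2.
$$
Therefore the elements $N^2M_jD(M_j\Theta)$ of $\aA_n$ converge weakly to $\Theta/2$, and $DA\in\aA_n$. The eigenvalues of $D$ are distinct. So every harmonic that occurs in $A$ belongs to $\aA_n$.

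Let $(n,q)\in\sS$. Applying $M_jD$ with large $j$ to $\sin qz$, we get $(n,q+2jp_0)\in\sS$. Applying a second operator of this kind, we get $(n,q')\in\sS$ for any non-zero $q'\equiv q\pmod{2p_0}$. Thus $\sS$ consists of those elements of
$$
\tilde\sS=\sS+\Z\,(0,0,2p_0)
$$
whose vertical component is non-zero.

\emph{Step~3. Adding wave vectors.} We call $l\in\Z^3$ a \emph{shift} if $k+l\in\tilde\sS$ whenever $k\in\tilde\sS$ and $k+l$ has non-zero horizontal part. Every $l=(n,q)\in\tilde\sS$ is a shift. Indeed, after changing $l$ and $k=(m,p)$ modulo $(0,0,2p_0)$, we may assume that $q\ne0$ and that $p$ is very large. Then $c_+\ne0$ in \eqref{2.5}, and Step~2 applies. The same argument shows that $(0,\pm q)$ is a shift for $(0,q)\in\KK$, since in that case $c_\pm=q|m|^2p^{-2}\ne0$.

Let $k\in\Z^3$ have non-zero horizontal part. Since $\Lambda(\KK)=\Z^3$, we can write $k=l_1+\dots+l_r$, where all $l_i$ are shifts. We have $\pm jk_0\in\tilde\sS$ for all $j\ge1$. For large $j$, all the sums $jk_0+l_1+\dots+l_i$ have non-zero horizontal part, so $jk_0+k\in\tilde\sS$. Adding the shift $-jk_0$, we obtain $k\in\tilde\sS$. Hence $\HH(\KK)$ is saturating.

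\subsection{Necessity in Theorem C}

Assume that $\Lambda(\KK)\ne\Z^3$ and $h=0$. Let $\mathsf P$ be the orthogonal projection in $H$ onto the states whose Fourier support lies in $\Lambda(\KK)$. This is a proper closed subspace. The linear terms in \eqref{1.2} commute with $\mathsf P$, and the quadratic terms preserve its range.

Let $u=(v,\theta)$ be the solution issued from $0$ with an $\HH(\KK)$-valued control. It is smooth in space by Proposition~\ref{P:1.1}. Put $\bar u=\mathsf Pu$ and $e=u-\bar u$. Then $e$ satisfies the equations in the proof of Lemma~\ref{L:1.2} with $r=0$, except that $I-\mathsf P$ is applied to the quadratic terms. As $(I-\mathsf P)e=e$, the energy estimate is unchanged, and it gives $e=0$. So the solution stays in the range of $\mathsf P$. This completes the proof of Theorem~C.

\begin{remark}\label{R:five}
If $\Lambda(\KK)=\Z^3$, then $\KK$ contains two vectors $(m,p)$ and $(n,q)$ with $m$ and $n$ linearly independent. They contribute four dimensions to $\HH(\KK)$. The group generated by $(m,\pm p)$ and $(n,\pm q)$ does not contain $(0,0,1)$. Hence $\dim\HH(\KK)\ge5$.
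\end{remark}

\section{Proof of Proposition \ref{P:1.4}}\label{S:6}

In each case, we apply Lemma~\ref{L:1.2} to an explicit curve $\bar u$ with $e(0)=0$ and with $(M_1+M_2)\delta$ bounded. Unless a norm is indicated, the symbols $O(\cdot)$ refer to every $C^k$-norm, uniformly in $t\in J_\delta$.

\emph{Step~1. Limits \eqref{1.6}--\eqref{1.8}.} For \eqref{1.6}, take $\bar u=u+(0,t\vp/\delta)$. Then $r=O(1)$, and we can take $M_1=M_2=C$.

For \eqref{1.7}, take $\bar u=\Phi_{t\vp/\delta}(u)+(0,\vp/\delta)$. We have
$$
\p_t\bar u=-\delta^{-1}\big(K\vp,\ L_2\vp+B_2(\bar v,\vp)\big)=F(\bar u)-F(\Phi_{t\vp/\delta}(u)).
$$
So $r=O(1)$, and we can take $M_1=C$ and $M_2=C\delta^{-1}$.

For \eqref{1.8}, take $\bar u=u+(\delta^{-1/2}a-t\delta^{-1}B_1(a,a),0)$. The terms of order $\delta^{-1}$ cancel, so $r=O(\delta^{-1/2})$. We can take $M_1=C\delta^{-1}$ and $M_2=C$.

In all three cases, $\int_0^\delta\|r\|_*\dd t=O(\delta^{1/2})$. Hence $\|e(\delta)\|\to0$, which gives the required limits.

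\emph{Step~2. Limit \eqref{1.9}.} Let $s\ge2$, $\delta=s^{-3}$, $u^s=\Phi_{s\vp}(u)$, and $\chi=\chi(\vp)$. Then
$$
u^s=\big(-sK\vp+O(1),\ \tfrac12s^2\chi+O(s)\big),
$$
and therefore
\begin{equation}\label{6.1}
\begin{aligned}
F_1(u^s)&=-s^2\big(B_1(K\vp,K\vp)+\tfrac12K\chi\big)+O(s),\\
F_2(u^s)&=\tfrac12s^3B_2(K\vp,\chi)+O(s^2).
\end{aligned}
\end{equation}
Take $\bar u=u^s+tF(u^s)$. Since $tF(u^s)=(O(s^{-1}),O(1))$, we have
$$
r=F(u^s)-F(\bar u)=(O(1),O(s)).
$$
With $M_1=M_2=Cs^2$, we get $\int_0^\delta\|r\|_*\dd t=O(s^{-2})$. Lemma~\ref{L:1.2} now shows that $e(t)=S_t(u^s,0)-\bar u(t)$ satisfies
$$
\sup_{J_\delta}\|e\|\le Cs^{-2},\qquad s^2\int_0^\delta\|e_1\|_1^2\,\dd t\le Cs^{-4}.
$$
The interval $[(1-s^{-1/2})\delta,\delta]$ has length $s^{-7/2}$. So it contains a time $t_s$ such that
\begin{equation}\label{6.2}
s\|e_1(t_s)\|_1\le Cs^{-1/4}.
\end{equation}
The map $\Phi_{-s\vp}$ is affine, and for any $g=(g_1,g_2)\in\VV$,
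$$
\Phi_{-s\vp}(u^s+g)=u+\big(g_1,\ g_2+sB_2(g_1,\vp)\big).
$$
We apply this with $g=t_sF(u^s)+e(t_s)$. The contribution of $e(t_s)$ tends to zero in $H$, by \eqref{6.2} and the bound $\|B_2(e_1,\vp)\|\le C\|e_1\|_1$. Since $s^3t_s\to1$, formulas \eqref{6.1} show that the contribution of $t_sF(u^s)$ tends to
$$
\Big(0,\ \tfrac12B_2(K\vp,\chi)-\tfrac12B_2(K\chi,\vp)-B_2\big(B_1(K\vp,K\vp),\vp\big)\Big).
$$
By \eqref{1.3} and \eqref{1.4}, this equals $\frac12(0,\cc(\vp))$. The proof of Proposition~\ref{P:1.4} is complete.

\end{document}
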